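\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{question}[theorem]{\indent\sc Question}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ms}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical growth near a singular curve]
{Critical growth of plurisubharmonic functions near a curve with arbitrary singularities}
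\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical order of growth of plurisubharmonic functions along any compact connected effective divisor of finite Ueda type in a non-singular complex surface, and show that this order is attained. For a reduced curve, the exponent is computed by multiplier ideals. For a rational curve with an ordinary cusp of type $n$, it equals $n+1/6$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns plurisubharmonic (psh) functions near a compact curve of self-intersection zero. Throughout, $S$ is a non-singular complex surface and $D\ne0$ is an effective divisor with compact connected support $|D|$. We assume that the line bundle $[D]$ has degree zero on each component of $|D|$. We write $|f|$ for the norm of the canonical section of $[D]$ in a smooth metric.

For a non-singular curve of finite type $n$, Ueda \cite[Theorems 1, 2]{U83} constructed strongly psh functions of order $|f|^{-\lambda n}$ for every $\lambda>1$. He also proved that psh functions of order $o(|f|^{-\lambda n})$ with $\lambda<1$ are constant near the curve. Koike and Takakura \cite{KT} recently characterized the type of a non-singular curve as the infimum of the possible exponents. For affine line bundles, a precise lower bound on growth was given by Koike and Ueda \cite{KUd}.

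For singular curves, such thresholds are known in special cases. Koike \cite{K17} treated nodal curves with trivial normal bundle whose dual graph is a tree, provided that the Ueda class is non-zero on every component. Extending \cite{U91}, he also treated cycles with non-unitary normal bundle under a condition on higher jets, where the threshold is $(\log|f|)^2$. Koike and Uehara \cite[Theorem 1.1]{KU} proved that a rational curve with an ordinary cusp is either a fiber of a local elliptic fibration, or satisfies Ueda's two assertions with $n$ replaced by some $\ell\in\frac16\mathbb{Z}$. All these theorems on singular curves leave out $\lambda=1$. The fibration half of the last one has since been extended to all reduced curves by Koike \cite{K26}.

We extend the other half to all divisors, compute the exponent, and settle the case $\lambda=1$. Let $\pi\colon S'\to S$ be a sequence of blow-ups over $|D|$ such that $D':=\pi^*D$ has simple normal crossing support. Put
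\begin{equation}\label{eq:ell}
\ell:=\sup\{c>0\mid [D']\text{ is unitary flat on the subspace }\lceil cD'\rceil\},
\end{equation}
with $\sup\emptyset=0$. We say that $D$ is {\it of finite type} if $\ell<\infty$. We write $A\asymp B$ if $A/B$ lies between two positive constants, and $\Psi\le o(G)$ if $\limsup\Psi/G\le0$ along $|D|$.

\begin{theorem}\label{thm:main}
The number $\ell$ is rational or infinite, and the following holds.
\begin{enumerate}
\item[$(i)$] If $\ell=\infty$ and $[D]|_{D_{\rm red}}$ is torsion, then a rational multiple of $D$ is a fiber of a proper holomorphic map from a neighborhood of $|D|$ onto a disc.
\item[$(ii)$] Assume $\ell<\infty$. Let $\nu\in\{0\}\cup[\frac12,1]\cup\{2\}$ be the number given in Definition \ref{def:nu}; it equals $2$ exactly when $\ell=0$. Put
\[
G:=|f|^{-\ell}\,(-\log|f|)^{\nu}.
\]
\begin{enumerate}
\item[$(1)$] There are a neighborhood $V$ of $|D|$ and a smooth strongly psh function $\Phi\asymp G$ on $V\setminus|D|$.
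\item[$(2)$] If $\nu\neq1$, every psh function $\Psi\le o(G)$ on a punctured neighborhood of $|D|$ is constant near $|D|$.
\item[$(3)$] If $\nu=1$, every such $\Psi$ satisfies $\liminf|f|^\ell\Psi\le0$ along $|D|$, and it is constant near $|D|$ if $\Psi\le o(|f|^{-\ell})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus every divisor of finite type has a fundamental system of strongly pseudoconcave neighborhoods. Moreover, $G$ is always the smallest unbounded order $|f|^{-a}(-\log|f|)^b$ to which a psh function is comparable. All the listed values of $\nu$ occur. The exception in $(2)$ is necessary, and $o(|f|^{-\ell})$ in $(3)$ cannot be replaced by $O(|f|^{-\ell})$; see \S\ref{ss:nodalex}. Assertion $(i)$ is an easy consequence of \cite{K26}; the new part is $(ii)$.

For a reduced curve $C$, put $N:=[C]|_C$. The type $n$ and the Ueda class $u_n\in H^1(C,N^{-n})$ are recalled in \S\ref{s:obst}; we set $n=0$ if $N$ is not unitary flat. Let $K_C$ be the dualizing sheaf and $\cJ(\varrho C)$ the multiplier ideal.

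\begin{theorem}\label{thm:reduced}
Let $D=C$ be reduced. Then $\ell\ge n$, and $\ell$ is finite if and only if $n$ is. Assume $n<\infty$.
\begin{enumerate}
\item[$(i)$] If $\ell>0$, then $\ell=n+1-\varrho$, where $\varrho\in(0,1]$ is the smallest number such that $u_n$ annihilates $H^0(C,\cJ(\varrho C)\cdot K_C\otimes N^n)$ under Serre duality.
\item[$(ii)$] If all singular points of $C$ are cusps, i.e.\ unibranch, then $\ell>0$ and $\nu=0$. Hence there is a strongly psh function $\asymp|f|^{-\ell}$, and every psh function $\Psi\le o(|f|^{-\ell})$ is constant near $C$.
\end{enumerate}
\end{theorem}

Assertion $(ii)$ includes non-singular curves, for which it shows that the infimum in \cite[Theorem 1.3 (2)]{KT} is attained when it is finite.

\begin{theorem}\label{thm:cusp}
Let $C$ be a rational curve with an ordinary cusp and $(C^2)=0$. Then $\ell=n+\frac16$. Every integer $n\ge0$ occurs. If $S$ is compact K\"ahler, then $n=0$ or $n=\infty$.
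\end{theorem}

These results answer Questions 6.3 and 6.4 of \cite{KU}, and the finite type part of Question 6.5.

As in \cite[\S7]{K17} and \cite{KU}, we change the model by blow-ups and a branched covering. In general this leads to a nodal curve with an arbitrary dual graph, and the Ueda class may vanish on all its components. From \cite[\S3]{U83} we take the idea of correcting the $(-n)$-th power of a defining function by harmonic terms, and that of comparing with functions whose Levi form has a negative direction. The additional tool is a Poisson equation on the curve in which each node is replaced by a cylinder of length $-\log|f|$ (compare the metrized complexes of \cite{AB}). It allows us to replace one entry of a Levi form by its average over the curve.

Section 2 sets up this equation. Section 3 treats obstruction classes and the change of model. Section 4 contains the constructions near a nodal curve, \S5 the proofs of the theorems, and \S6 the examples.

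\section{Preliminaries}

In this section, $Z$ is a connected compact reduced curve with at most nodes in a non-singular surface. Its normalization is $\widetilde Z$ and its regular part is $Z^\circ$. Neighborhoods of $Z$ are shrunk whenever necessary. Unitary flat bundles on $Z$ are extended to a neighborhood, and their sections are written in unitary flat frames.

\subsection{Open coverings and local coordinates}

Take a finite covering $\{V_j\}$ of a neighborhood of $Z$, defining functions $w_j$ of $Z$ on $V_j$, and a partition of unity $\{\chi_j\}$. Each node $e$ has its own chart $V_e$, a bidisc with coordinates $(x,y)$ and $w_e=xy$. These charts are disjoint, and $\chi_e=1$ on $B_e:=\{|x|,|y|\le2r\}$. We call $\{y=0\}$ the {\it $x$-branch}, $\{x=0\}$ the {\it $y$-branch}, and $\{|x|,|y|<r\}$ a {\it neck}. The complement of the necks is the {\it thick part}. We may assume that it is covered by charts without nodes, with coordinates $(z,w_j)$.

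On a neck we use $(z,w_e)$ with $z:=-\log x$. Accordingly $dz=dy/y$ on the $y$-branch. Fix an area form $dA$ on $Z^\circ$ which equals $\frac i2dz\wedge d\bar z$ in each $B_e$. When computing at a point of the thick part, we scale $z$ so that the same equality holds there. Thus the Laplacian is $\Delta=4\partial_z\partial_{\bar z}$. Fix also a smooth retraction $\varpi$ of the thick part to $Z$ which is given by the coordinate projections in $B_e$.

In \S4 we shall choose a function $L$ such that $L+\log|w_j|$ is smooth on $V_j$, and $L=-\log|xy|$ on $B_e$. A smooth function off $Z$ is {\it tempered} if it and each of its derivatives in $z$, $\log w_j$ and their conjugates are bounded by some power of $L$. It is {\it negligible} if it is $e^{-L/2}$ times a tempered function. The sign $\approx$ denotes equality up to negligible terms.

\subsection{A Poisson equation}\label{ss:poisson}

For the moment, regard $L$ as an indeterminate and put $\K:=\mathbb{C}(L)$. A finite $\K$-linear combination of $L$-independent objects is said to be $O(L^k)$ if its coefficients have degree at most $k$. At a node, put
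\[
a:=-\log|x|\ \text{ on the $x$-branch},\qquad a:=L+\log|y|\ \text{ on the $y$-branch}.
\]
A {\it tail} on the punctured $x$-branch is a smooth function which is $O(|x|^{1/2})$ together with all its derivatives in $z,\bar z$, or a $\K$-linear combination of such functions. Tails on the $y$-branch are defined similarly.

Let $E$ be a unitary flat line bundle on $Z$. Let $\cP(E)$ be the space of $u\in\K\otimes C^\infty(Z^\circ,E)$ which have the form
\begin{equation}\label{eq:P}
p_e(a)+u_e'(x)\quad\text{and}\quad p_e(a)+u_e''(y)
\end{equation}
on the two branches at each node $e$. Here $p_e\in\K[a]$ has degree at most $2$, and $u_e',u_e''$ are tails. Let $\cP_0(E)$ be the subspace where all $p_e$ belong to $\K$. For $\mu\in\cP_0(E)$ with $E$ trivial, define the {\it mass}
\[
\ms\mu:=\lim_{\ve\to0}\Bigl(\int_{Z\setminus\bigcup_e\{|x|,|y|<\ve\}}\mu\,dA+2\pi(L+2\log\ve)\sum_ep_e\Bigr)\in\K.
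\]
If $E$ is non-trivial, put $\ms\mu:=0$. Stokes' theorem gives $\ms{\Delta u}=0$ for $u\in\cP(E)$. Note that $0<\ms1=O(L)$ for large $L$.

Suppose that a section $u$ equals
\[
A_e-k_e\log|x|+\text{tail}\quad\text{and}\quad A_e+J_e+k_e\log|y|+\text{tail}
\]
on the two branches at each node. We call $k=(k_e)$ its {\it flux}, $J=(J_e)$ its {\it jump}, and $J-Lk$ its {\it defect}. It lies in $\cP(E)$ if and only if its defect is zero. For $c\in\mathsf E:=\bigoplus_eE_e$, let $\beta_c$ be the section equal to $c_e\chi_e$ on the $y$-branch of each $V_e$, and to zero elsewhere. It has flux $0$ and jump $c$.

Let $\mathsf V$ be the space of flat sections of $E$ on $\widetilde Z$. Let $\delta\colon\mathsf V\to\mathsf E$ be the jump, and $\Pi$ the orthogonal projection onto $\mathsf H(E):=(\delta\mathsf V)^\perp$. Let $\mu$ be smooth with compact support in $Z^\circ$. By Hodge theory on $\widetilde Z$, the equation $\Delta u=\mu$ has a solution with flux $k$ if and only if
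\begin{equation}\label{eq:solv}
\int\mu\bar s\,dA+2\pi(k,\delta s)=0\qquad(s\in\mathsf V).
\end{equation}
In particular, for $k\in\mathsf H(E)$ there is a harmonic section $h(k)$ with flux $k$. We choose it linearly in $k$, and real when $E$ is trivial and $k$ is real.

The defect of $h(k)+s$ is a linear function of $(Lk,s)\in\mathsf H(E)\oplus(\ker\delta)^\perp$. Up to $O(1/L)$, it is the isomorphism $(Lk,s)\mapsto\delta s-Lk$. Hence every $u$ with a flux and a jump has a unique modification
\[
u^*:=u+h(k)+s\in\cP(E)
\]
with $k,s$ in these spaces over $\K$. If the defect $d$ of $u$ does not depend on $L$, then
\begin{equation}\label{eq:star}
k=L^{-1}\Pi d+O(L^{-2}),\qquad s=s_0+O(L^{-1}),\quad s_0\in\mathsf V.
\end{equation}

\begin{lemma}\label{lem:poisson}
If $\mu\in\cP_0(E)$ and $\ms\mu=0$, then $\mu=\Delta u$ for some $u\in\cP(E)$. If moreover $\mu=O(1)$ and its constants $p_e$ are $O(1/L)$, one can take $u=Ls+O(1)$ with $s\in\mathsf V$.
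\end{lemma}

\begin{proof}
Every tail is the Laplacian of a tail near the node. To see this, cut it off and expand it in a Fourier series on the cylinder. Integrate the zeroth mode twice from the end of the cylinder, and convolve the $k$-th mode with $-e^{-|k||a|}/(2|k|)$. These operations preserve the decay rate $1/2$.

Subtract from $\mu$ the Laplacians of these tails, suitably cut off, and of $\chi_ep_e\,a(a-L)/2$. Under the additional hypothesis, all these sections are $O(1)$. By $\K$-linearity, we are reduced to the case where $\mu$ is independent of $L$, has compact support in $Z^\circ$, and has mass zero. Then $\mu$ is orthogonal to $\ker\delta=H^0(Z,E)$, so (\ref{eq:solv}) holds for some $k^0$. Let $u^0$ be a corresponding solution and $J^0$ its jump. Then $u:=(u^0)^*$ solves the equation. The estimate follows from (\ref{eq:star}), applied to $J^0$ and to $k^0$.
\end{proof}

\subsection{Extension of functions to a neighborhood}

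Now substitute the function $L$ for the indeterminate. Let $\rho$ be a cut-off function on $\{|x|<2r\}$ which equals $1$ on $\{|x|\le r\}$. For $u$ as in (\ref{eq:P}), put
\[
\hat u:=p_e(-\log|x|)+\rho(y)u_e'(x)+\rho(x)u_e''(y)\quad\text{on }B_e\setminus Z,
\]
and $\hat u:=u\circ\varpi$ elsewhere. This is a tempered section, and $\hat u\approx u\circ\varpi$ on the thick part. On the necks, $4\hat u_{z\bar z}=\widehat{\Delta u}$. If $\Delta u=0$ on a neck, then $\hat u$ is a $\K$-linear combination of pluriharmonic functions there. On the spaces $\cP_0$, extension commutes with products up to negligible terms. We omit the hat when no confusion can arise.

\subsection{A maximum principle}

Let $\cL\Phi$ denote the Levi form of $\Phi$. If $\Psi$ is psh and $\cL\Phi$ has a negative direction at a point, then $\Psi-\Phi$ has no finite local maximum there. Indeed, it is strictly subharmonic on a small disc in that direction. The following argument goes back to \cite[\S3]{U83}.

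\begin{lemma}\label{lem:max}
Let $\Phi_\pm$ be smooth functions off $Z$ which tend to $+\infty$ along $Z$. Assume that $\Phi_+$ is strongly psh and that $\cL\Phi_-$ has a negative direction everywhere. Then every psh function $\Psi\le o(\Phi_-)$ is constant near $Z$.
\end{lemma}

\begin{proof}
Apply the maximum principle to $\Psi-\ve\Phi_-$ and let $\ve\to0$. It follows that $\Psi$ is bounded above near $Z$, so it extends to a psh function across $Z$. Let $R$ be a large regular value of $\Phi_+$, and let $V_0$ be the component of $Z\cup\{\Phi_+>R\}$ containing $Z$. At $p\in\partial V_0$, the Levi polynomial of $\Phi_+$ defines a disc through $p$ which lies in $V_0$ except for $p$. If $\Psi|_{\overline{V_0}}$ is maximal at $p$, it is constant on this disc. Hence the maximum is attained in $V_0$, and $\Psi$ is constant on $V_0$.
\end{proof}

\section{Obstruction classes}\label{s:obst}

\subsection{The type and the exponent $\ell$}

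Since $c_1([D])=0$ in $H^2(|D|,\mathbb{Z})$, we have $[D]=\exp\gamma$ near $|D|$ for some $\gamma\in H^1(|D|,\cO_S)$. The map $H^1(|D|,i\R)\to H^1(|D|,{\rm U}(1))$ is onto, and blow-ups do not change these groups. Therefore, for $c>0$,
\begin{equation}\label{eq:flat}
c\le\ell\iff\gamma\in{\rm Image}\bigl(H^1(|D'|,i\R)\to H^1(\cO_{\lceil cD'\rceil})\bigr).
\end{equation}
This map is injective already for $D'_{\rm red}$. Indeed, if an imaginary constant cocycle is a holomorphic coboundary, the real parts of the primitives glue to a harmonic function, which is constant.

Let $k\ge c$ be an integer. We have $\lceil cD'\rceil=kD'-\lfloor(k-c)D'\rfloor$ and $R^1\pi_*K_{S'}=0$. By Serre duality and the definition of multiplier ideals \cite[\S9.2]{La}, the map $H^1(\cO_{kD})\to H^1(\cO_{\lceil cD'\rceil})$ is dual to the inclusion
\begin{equation}\label{eq:dual}
H^0\bigl(\cJ((k-c)D)\cdot K_S(kD)/K_S\bigr)\subset H^0\bigl(K_S(kD)/K_S\bigr).
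\end{equation}
In particular, $\ell$ does not depend on $\pi$.

Let $D=C$ be reduced. Its {\it type} $n$ is the supremum of the integers $k\ge1$ such that $[C]|_{kC}$ is unitary flat, and $n=0$ if there is none. If $1\le n<\infty$, there are local defining functions with
\[
w_j=t_{jk}w_k(1+O(w_k^n)),\qquad t_{jk}\in{\rm U}(1).
\]
The {\it Ueda class} $u_n\in H^1(C,N^{-n})$ is the class of $(w_j^{-n}-t_{jk}^{-n}w_k^{-n})|_C$. It is non-zero, since otherwise the type would exceed $n$. For unitary flat $N$, these are the definitions of \cite{U83, K17, KU}, up to a constant factor.

If $\ell>0$, we normalize $\gamma$ by adding the unique element of $H^1(C,i\R)$ which makes it vanish in $H^1(\cO_{D'_{\rm red}})$. For $1\le n<\infty$, this gives $\gamma=\{\log(w_j/t_{jk}w_k)\}$. For $n=0$, we define $u_0:=\gamma|_C\in H^1(C,\cO_C)$. It is non-zero because $N$ is not unitary flat.

\subsection{Change of the model}

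Write $D'=\sum m_iF_i$, and let $m$ be a common multiple of the $m_i$. In the total space of $\exp(\gamma/m)$, take the $m$-th root $\mathsf t$ of the canonical section of $[D']$. Normalize the resulting cyclic covering. Let $W'$ be a connected component of its germ along the preimage of $|D'|$, and $\mathfrak G$ its Galois group over $S'$.

We use the local computation of semistable reduction \cite[III.10]{BHPV}. The normalization of $\mathsf t^m=x^{m_i}y^{m_j}$ consists of $\gcd(m_i,m_j)$ germs of the form $x'y'=\mathsf t^k$. On the minimal resolution $W$ of $W'$, the divisor $Z:=\{\mathsf t=0\}$ is reduced and has only nodes. The map $p\colon W\to S$ satisfies $p^*D=mZ$. Off $Z$, it is an unramified $\mathfrak G$-covering of a punctured neighborhood of $|D|$.

\begin{lemma}\label{lem:model}
The type of $Z$ in $W$ is $m\ell$.
\end{lemma}

\begin{proof}
Let $Z':=\{\mathsf t=0\}\subset W'$ and $k\ge1$. The singularities of $W'$ are rational, so $H^1(\cO_{kZ})=H^1(\cO_{kZ'})$ and $H^1(Z,\R)=H^1(Z',\R)$. A function on $S'$ pulls back to a multiple of $\mathsf t^k$ if and only if it vanishes on $\lceil kD'/m\rceil$. Taking invariants, we get
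\[
H^1(\cO_{kZ})^{\mathfrak G}=H^1(\cO_{\lceil kD'/m\rceil}),\qquad H^1(Z,i\R)^{\mathfrak G}=H^1(|D'|,i\R).
\]
Now $[Z]=\exp(p^*\gamma/m)$ is unitary flat on $kZ$ if and only if $p^*\gamma\in H^1(\cO_{kZ})$ comes from $H^1(Z,i\R)$. By averaging over $\mathfrak G$ and (\ref{eq:flat}), this means $k/m\le\ell$. Finally, $\lceil cD'\rceil$ is constant for $(k-1)/m<c\le k/m$.
\end{proof}

\begin{definition}\label{def:nu}
Assume $\ell<\infty$. Let $n=m\ell$, $N$ and $u_n$ be the type, the normal bundle and the Ueda class of $Z$. If $n=0$, put $\nu:=2$. If $n\ge1$, put $E:=N^{-n}$ and use the exact sequence
\[
0\to\mathsf H(E)\to H^1(Z,E)\to H^1(\widetilde Z,E)\to0 .
\]
\begin{enumerate}
\item[(A)] If $u_n$ is non-zero on $\widetilde Z$, put $\nu:=0$.
\item[(B)] Otherwise $u_n=c\in\mathsf H(E)\setminus\{0\}$. Put $\nu:=(1+\kappa)/2$, where
\[
\kappa:=\frac{|\sum_ec_e^2|}{\sum_e|c_e|^2}\ \text{ if $E^2$ is trivial},\qquad\kappa:=0\ \text{ otherwise}.
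\]
\end{enumerate}
\end{definition}

Theorem \ref{thm:main} will show that $\nu$ does not depend on the choices made.

\section{Plurisubharmonic functions near a nodal curve}

In this section we prove the following.

\begin{proposition}\label{prop:nodal}
Assertions $(1)$--$(3)$ of Theorem \ref{thm:main} hold for the nodal curve $Z$ of type $n<\infty$, with $\ell=n$.
\end{proposition}

We assume $n\ge1$ until \S\ref{ss:zero}, and put $E=N^{-n}$.

\subsection{A suitable transversal coordinate}

Choose the $w_j$ as in the definition of $u_n$, and regard $\zeta_j:=w_j^{-n}$ as local sections of $E$. The differences $\zeta_j-\zeta_k$ are holomorphic. In case (B), we add holomorphic functions to the $\zeta_j$ so that these differences vanish on $Z$, except that $\zeta_j-\zeta_e=c_e$ on the $y$-branch at $e$. Put
\[
g_j:=\sum_k\chi_k(\zeta_k-\zeta_j),\qquad w:=w_j(1+w_j^ng_j)^{-1/n}=:e^{-L-i\theta}.
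\]
Then $w$ is a smooth section of $N$ with $w^{-n}=\zeta_j+g_j$, and $w=xy$ on $B_e$. This defines $L$.

We call the local level sets of $w$ {\it leaves}; they need not be complex curves. With $d^c=i(\bar\partial-\partial)$, define $P\psi$ by $dd^c\psi=(P\psi)\,dA$ on the leaves. Here $dA$ means $\varpi^*dA$ on the thick part and $\frac i2dz\wedge d\bar z$ on the necks.

The forms $\bar\partial g_j$ glue, and represent $\pm u_n$ on $\widetilde Z$. By Hodge theory there is $u^0\in C^\infty(\widetilde Z,E)$ with $\Delta(g_j+u^0)=0$. In case (B) we take $u^0=\beta_c$. Put
\[
u:=(u^0)^*,\qquad\alpha:=(g_j|_Z+u)_{\bar z},
\]
and let a dot denote differentiation of coefficients with respect to $L$. By (\ref{eq:star}), $u=O(1)$ and $\dot u=O(L^{-2})$. In case (A), $\alpha=\alpha_0+O(1/L)$ with $\alpha_0\not\equiv0$. In case (B), with $h:=h(c)$,
\begin{equation}\label{eq:uB}
du=d\beta_c+\frac{dh}L+O(L^{-2}),\quad\alpha=\frac{h_{\bar z}}L+O(L^{-2}),\quad d\dot u=-\frac{dh}{L^2}+O(L^{-3}).
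\end{equation}

\begin{lemma}\label{lem:sigma}
There is a smooth section $\sigma$ of $E$ off $Z$ such that $\sigma\approx w^{-n}+\hat u$ and $e^{nL}P\sigma\approx0$.
\end{lemma}

\begin{proof}
Let $\cC_k$ be the $\K$-span of the smooth sections which vanish identically on the necks and to order $k$ along $Z$. On the leaves, $d^c\log w=2i\bar\partial\log w$. This form is smooth and vanishes on $Z$ and on $B_e$. Hence, for $b=b(L,\theta)$,
\[
P(b\psi)=bP\psi+b_LP'\psi+b_\theta P''\psi,
\]
where $P',P''$ are differential operators whose coefficients are smooth and vanish on $Z$ and on $B_e$. Consequently, if $\psi\in\cP(E\otimes N^{q-p})$ is harmonic on the necks, then
\begin{equation}\label{eq:ind}
P(w^p\bar w^q\hat\psi)-w^p\bar w^q\widehat{\Delta\psi}\in\cC_{p+q+1}.
\end{equation}
Since $Pw^{-n}=Pg_j$, the section $\sigma^{(1)}:=w^{-n}+\hat u$ satisfies $P\sigma^{(1)}\in\cC_1$.

Suppose that $P\sigma^{(k)}\in\cC_k$. Taylor expansion in $w,\bar w$ gives
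\[
P\sigma^{(k)}\equiv\sum_{p+q=k}w^p\bar w^q\hat\mu_{pq}\pmod{\cC_{k+1}},
\]
where $\mu_{pq}\in\cP_0(E\otimes N^{q-p})$ vanishes on the necks. We claim that $\ms{\mu_{pq}}=0$. We may assume that $E\otimes N^{q-p}$ is trivial. Then $e^{i(p-q)\theta}d\theta\wedge dd^c\sigma^{(k)}$ is an exact scalar form. Integrating it over the closed manifold $\{L=T\}$, first in $\theta$, we get
\[
0=2\pi e^{-kT}\ms{\mu_{pq}}(T)+O(e^{-(k+1/2)T}).
\]
As $\ms{\mu_{pq}}$ is a rational function, it vanishes.

By Lemma \ref{lem:poisson}, $\mu_{pq}=\Delta u_{pq}$. By (\ref{eq:ind}), the section $\sigma^{(k+1)}:=\sigma^{(k)}-\sum w^p\bar w^q\hat u_{pq}$ satisfies $P\sigma^{(k+1)}\in\cC_{k+1}$. Take $\sigma:=\sigma^{(n+1)}$.
\end{proof}

\subsection{Levi forms and their averages}

Write $\sigma=e^{t+i\vartheta}$. Then $t\approx nL$, and the $z$-derivatives of $t$, $\vartheta$ and $L$ are negligible. For a $(1,0)$-vector $X$ we use the components
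\[
\xi:=dz(X),\qquad v:=e^t\,\partial\vartheta(X).
\]
Define
\[
\mu_0:=\frac{\dot u_{\bar z}\bar\alpha-\dot u_z\overline{u_z}}{2n},\qquad
\mu_1:=\frac{\dot u_z\alpha-\dot u_{\bar z}u_z}{2n},\qquad\mu_2:=|\alpha|^2.
\]
They belong to $\cP_0$; the section $\mu_1$ has values in $E^2$, and the other two are scalar.

Let $H(t,\vartheta)$ be a real function all of whose derivatives have polynomial growth in $t$. It will depend on $\vartheta$ only when $E$ is trivial, and may then be defined only on a sector.

\begin{lemma}\label{lem:levi}
Put $A:=e^{-i\vartheta}(H+H_t-iH_\vartheta)$. Then
\[
e^t\cL(e^tH)(X)\approx\Sigma|\xi|^2+2\Re(Mv\bar\xi)+\Lambda|v|^2
\]
coefficientwise, where
\begin{align*}
\Sigma&=(H_t+H_{tt})\mu_2+\Re\bigl(A(e^{i\vartheta}\mu_0+e^{-i\vartheta}\mu_1)\bigr),\\
M&=iA_t\alpha+\frac i{2n}\bigl(A\dot u_{\bar z}+\overline{A\dot u_z}\bigr),\\
\Lambda&=H+2H_t+H_{tt}+H_{\vartheta\vartheta}.
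\end{align*}
\end{lemma}

\begin{proof}
Use the holomorphic coordinates $(z,\zeta)$ with $\zeta=\zeta_j$, and write $g=g_j$. We have $\sigma\approx\zeta+g+\hat u$ and $nL\approx\log|\zeta|$. On the thick part, $g+\hat u$ is a function of $(z,L)$ up to a negligible term. On a neck, it is a $\K$-linear combination of pluriharmonic functions. In both cases
\begin{gather*}
\sigma_\zeta\approx1,\qquad\sigma_{\bar\zeta}\approx0,\qquad\sigma_z\approx g_z+u_z,\qquad\sigma_{\bar z}\approx\alpha,\\
\bar\zeta\sigma_{z\bar\zeta}\approx\frac{\dot u_z}{2n},\qquad\zeta\sigma_{\zeta\bar z}\approx\frac{\dot u_{\bar z}}{2n},\qquad\zeta\sigma_{\zeta\bar\zeta}\approx0.
\end{gather*}
On the leaves $d\zeta=-dg$, so Lemma \ref{lem:sigma} gives
\[
\zeta\bigl(\sigma_{z\bar z}-\overline{g_z}\,\sigma_{z\bar\zeta}-g_z\sigma_{\zeta\bar z}\bigr)\approx0.
\]

Rotate the frame so that $\sigma>0$ at the point considered. Then
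\[
\partial(\Im\sigma)(X)=v,\qquad\partial(\Re\sigma)(X)\approx\bar\alpha\xi+iv,
\]
and therefore $\Xi:=d\zeta(X)+g_z\xi\approx2iv+(\bar\alpha-u_z)\xi$. The formulas for the second derivatives become
\[
e^t\cL\sigma(X)\approx\frac1{2n}\bigl(\dot u_z\xi\bar\Xi+\dot u_{\bar z}\bar\xi\Xi\bigr).
\]
As a function of $(\Re\sigma,\Im\sigma)$, the function $e^tH$ has gradient $(H+H_t,H_\vartheta)$ and Hessian
\[
e^{-t}\begin{pmatrix}H_t+H_{tt}&H_{t\vartheta}\\H_{t\vartheta}&H+H_t+H_{\vartheta\vartheta}\end{pmatrix}.
\]
The chain rule now gives the assertion.
\end{proof}

A {\it density} is a finite expression $T=\Re\sum b_i(t,\vartheta)\hat\tau_i$, where $\tau_i\in\cP_0(E_i)$ and $b_i$ is tempered with values in $E_i^{-1}$. We put $\ms T:=\Re\sum b_i\ms{\tau_i}$.

\begin{lemma}\label{lem:avg}
For every density $T$ there is a real function $\psi$, tending to $0$ along $Z$, such that
\[
e^t\cL\psi(X)\approx\bigl(\ms T/\ms1-T\bigr)|\xi|^2.
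\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poisson}, solve $\Delta\psi_i=\ms{\tau_i}/\ms1-\tau_i$. Put $\psi:=4e^{-t}\Re\sum b_i\hat\psi_i$. Each derivative in $\zeta$ or $\bar\zeta$ gains a factor $e^{-nL}$, up to a power of $L$. The $z$-derivatives of $t,\vartheta,L$ are negligible. Hence only $4\Re\sum b_i(\hat\psi_i)_{z\bar z}|\xi|^2$ remains.
\end{proof}

We next compute $\ms\Sigma$. At a node, $u_z$ and $\alpha$ have the same constant term, and so do $\dot u_z$ and $\dot u_{\bar z}$. Thus $\mu_0$ and $\mu_1$ are tails at the nodes. In case (A) it follows that
\begin{equation}\label{eq:massA}
\ms{\mu_0},\ \ms{\mu_1}=O(L^{-2}),\qquad\ms{\mu_2}\asymp1.
\end{equation}
In case (B), (\ref{eq:uB}) gives
\[
\mu_0=\frac{h_z\overline{(\beta_c)_z}}{2nL^2}+O(L^{-3}),\qquad
\mu_1=\frac{h_{\bar z}(\beta_c)_z}{2nL^2}+O(L^{-3}),
\]
and $\ms{\mu_2}=\frac{\pi}{2L}\sum|c_e|^2+O(L^{-2})$. On the $y$-branch at $e$, the function $h_z$ is holomorphic with mean $c_e/2$ on circles. The function $\chi_e$ passes from $1$ to $0$ as $\Re z$ increases. Stokes' theorem on this branch, and its conjugate version, give
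\[
\int h_z(\chi_e)_{\bar z}\,dA=\int h_{\bar z}(\chi_e)_z\,dA=-\frac\pi2c_e.
\]
If $E^2$ is trivial, choose its trivialization so that $\sum c_e^2\ge0$. Since masses are rational in $L$, there are constants $\gamma_0,\gamma_1$ such that
\begin{equation}\label{eq:Gamma}
\Gamma:=-\frac{\ms{\mu_0}+e^{-2i\vartheta}\ms{\mu_1}}{\ms{\mu_2}}
=\frac{1+\kappa e^{-2i\vartheta}}{2t}+\frac{\gamma_0+\gamma_1e^{-2i\vartheta}}{t^2}+O(t^{-3}).
\end{equation}
If $E^2$ is non-trivial, this holds with $\kappa=\gamma_1=0$. Thus, in case (B), $\ms\Sigma=\ms{\mu_2}\,\cD H$, where
\begin{equation}\label{eq:D}
\cD H:=H_t+H_{tt}-(H+H_t)\Re\Gamma-H_\vartheta\Im\Gamma.
\end{equation}

\subsection{Radial functions}\label{ss:radial}

Put $\Phi_\pm:=e^tH_\pm+\psi_\pm$, where $\psi_\pm$ is given by Lemma \ref{lem:avg} for $T=\Sigma$, and
\[
H_\pm:=1\mp t^{-1/2}\ \text{ in case (A)},\qquad H_\pm:=t^{(1\pm\kappa)/2}(1\mp t^{-1/2})\ \text{ in case (B)}.
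\]
Up to negligible terms, the entries of $e^t\cL\Phi_\pm$ are $\ms\Sigma/\ms1$, $M$ and $\Lambda=H_\pm(1+o(1))$.

In case (A), (\ref{eq:massA}) gives, for some $\ve>0$,
\[
\pm\ms\Sigma/\ms1\ge\ve L^{-5/2},\qquad|M|^2/\Lambda=O(L^{-3}).
\]
In case (B), we have
\[
\pm\frac{\cD H_\pm}{H_\pm}=\frac{\kappa(1\mp\cos2\vartheta)}{2t}+\frac12t^{-3/2}+O(t^{-2}),
\]
and therefore, using (\ref{eq:uB}),
\[
\pm\ms\Sigma/\ms1\ge\ve H_\pm L^{-7/2},\qquad|M|^2/\Lambda=O(H_\pm L^{-4}).
\]
In both cases $\Phi_+\asymp G$ is strongly psh near $Z$, and $\cL\Phi_-$ has a negative direction. This proves $(1)$. Lemma \ref{lem:max} proves $(2)$ in case (A). In case (B), it shows that
\begin{equation}\label{eq:weak}
\text{every psh }\Psi\le o(e^tt^{1-\nu})\text{ is constant near }Z.
\end{equation}
This gives $(2)$ when $\kappa=0$, and the last assertion of $(3)$.

\subsection{Barriers on sectors}

Consider case (B) with $\kappa>0$, and let $\Psi\le o(e^tt^\nu)$ be psh. Pulling everything back to an unramified covering of degree at most two, we may assume that $E$ is trivial. Put
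\[
\tau:=\frac{\Im(\gamma_0+\gamma_1)}{1+\kappa},\qquad\vp:=\vartheta-\frac\tau t.
\]
Changing the sign of the frame of $E$ replaces $\vp$ by $\vp+\pi$ and preserves (\ref{eq:Gamma}). So any estimate proved below on a sector also holds on the opposite sector.

\begin{lemma}\label{lem:axis}
If $b\le1$ and $\Psi\le O(e^tt^b)$, then $\Psi\le O\bigl(e^tt^b(|\sin\vp|+t^{-9/8})\bigr)$.
\end{lemma}

\begin{proof}
It suffices to work on $\{|\vp|\le1/10\}$. Take a smooth function $q(s)\ge|s|$ with $q(s)=|s|$ for $|s|\ge1$, and put
\[
H_0:=t^\nu(1-\vp^2+t^{-1/2}),\qquad H_1:=t^b\bigl(t^{-5/4}q(t^{5/4}\vp)-\vp^2+t^{-9/8}\bigr).
\]
Let $\Phi_k:=e^tH_k+\psi_k$, where $\psi_k$ is given by Lemma \ref{lem:avg} for $T=\Sigma$.

Where $|\vp|\ge t^{-5/4}$, the entries $\Lambda$ are $t^\nu(-1-\vp^2+o(1))$ and $t^b(-2+|\vp|-\vp^2+o(1))$. Hence both Levi forms are negative in the direction $\xi=0$.

Where $|\vp|\le t^{-5/4}$, (\ref{eq:Gamma}) and the choice of $\tau$ give
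\[
\Re\Gamma=\nu t^{-1}+O(t^{-2}),\qquad\tau t^{-2}-\Im\Gamma=O(t^{-9/4}).
\]
For $H(t,\vartheta)=K(t,\vp)$, formula (\ref{eq:D}) reads
\[
\cD H=K_t-K\Re\Gamma+(\tau t^{-2}-\Im\Gamma)K_\vp+H_{tt}-H_t\Re\Gamma.
\]
For $H=H_1$ we have $K_\vp=O(t^b)$, $H_t=O(t^{b-2})$ and $H_{tt}=O(t^{b-11/4})$ in this region. We obtain
\[
\cD H_0=-\tfrac12t^{\nu-3/2}+O(t^{\nu-2}),\qquad
\cD H_1=\bigl(b-\tfrac98-\nu\bigr)t^{b-17/8}+O(t^{b-9/4}).
\]
Hence both Levi forms are negative in the direction $v=0$.

Choose $C>0$ such that $\Psi\le C\Phi_1$ on $\{|\vp|=1/10\}$ near $Z$. For $\ve>0$, the function $\Psi-C\Phi_1-\ve\Phi_0$ tends to $-\infty$ along $Z$ in the sector and has no interior maximum. It is therefore bounded above by a constant independent of $\ve$. Let $\ve\to0$.
\end{proof}

If $\nu=1$, the lemma with $b=1$ gives $\Psi\le O(e^tt^{-1/8})$ on the set $\{\vp=0\}$, which accumulates at $Z$. This completes the proof of $(3)$.

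Now assume $\nu<1$ and put $\nu':=1-\nu>0$. Let $b\le\nu$ be the infimum of the exponents $b'$ with $\Psi\le O(e^tt^{b'})$. By (\ref{eq:weak}), assertion $(2)$ follows if $b<\nu'$. Suppose, to the contrary, that $\nu'\le b<1$.

Choose $\ve>0$ with $\ve(b-\nu')<\nu'(1-b)$. Then choose $\ve'>0$ so small that
\[
\lambda(\vp):=\frac{b+\ve}{\sin\vp+\ve'}\quad\text{satisfies}\quad\int_0^\pi\lambda\sin\vp\,d\vp>\pi b.
\]
Solve $\Theta''+\Theta=\lambda-2b\sin\vp$ on $[0,\pi]$. Multiplying by $\sin\vp$ and integrating gives $\Theta(0)+\Theta(\pi)>0$. After adding a multiple of $\cos\vp$, both $\Theta(0)$ and $\Theta(\pi)$ are positive. For $b'$ close to $b$, put
\[
H^{b'}:=t^{b'}\bigl(\sin\vp+t^{-1}\Theta(\vp)\bigr)\asymp t^{b'}(\sin\vp+t^{-1})\qquad(0\le\vp\le\pi).
\]
For this function, $A=-it^{b'}+O(t^{b'-1})$ and $A_t=-ib't^{b'-1}+O(t^{b'-2})$. By Lemma \ref{lem:levi}, (\ref{eq:uB}) and (\ref{eq:Gamma}),
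\begin{align*}
\cD H^{b'}&=t^{b'-1}\bigl((b'-\nu')\sin\vp+O(t^{-1})\bigr),\\
\Lambda&=t^{b'-1}\bigl(\lambda+2(b'-b)\sin\vp+O(t^{-1})\bigr),\\
M&=t^{b'-1}\bigl(M_{b'}+O(L^{-2})\bigr),\qquad M_{b'}:=L^{-1}\bigl((b'-\tfrac12)h_{\bar z}+\tfrac12\overline{h_z}\bigr).
\end{align*}
Both $h_z$ and $h_{\bar z}$ have constant term $c_e/2$ at $e$. Hence, up to $O(1/L)$,
\[
\frac{\ms{|M_b|^2}}{\ms{\mu_2}}=\bigl(b-\tfrac12\bigr)^2+\tfrac14+\kappa\bigl(b-\tfrac12\bigr)=b(b-\nu')+\nu'(1-b).
\]

Evaluate the form of Lemma \ref{lem:levi} on the vector $X$ with $\xi=1$ and $v=-\overline{M_b}/\lambda$, which does not depend on $b'$. The result is a density $T_{b'}$ with
\[
\ms{T_{b'}}=\ms{\mu_2}\,t^{b'-1}\bigl(R(b',\vp)+O(t^{-1})\bigr).
\]
Here $R$ is continuous, and by the choice of $\ve$,
\[
R(b,\vp)=(b-\nu')\sin\vp-\frac{b(b-\nu')+\nu'(1-b)}{\lambda(\vp)}<0\quad\text{on }[0,\pi].
\]
Fix $0<\eta<\min\{1/12,1-b\}$ with $R(b\pm\eta,\cdot)<0$. Add to $e^tH^{b\pm\eta}$ the function given by Lemma \ref{lem:avg} for $T_{b\pm\eta}$, and call the result $\Phi^\pm$. Near $Z$, both $\cL\Phi^+(X)$ and $\cL\Phi^-(X)$ are negative.

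Apply Lemma \ref{lem:axis} with the exponent $b+\eta/2$. It gives $\Psi\le o(\Phi^+)$ on the sector $\{0\le\vp\le\pi\}$. Since $3\eta/2<1/8$, it also gives $\Psi\le\Phi^-$ on the two sides of this sector near $Z$. Apply the maximum principle to $\Psi-\Phi^--\ve''\Phi^+$ and let $\ve''\to0$. We get $\Psi\le O(e^tt^{b-\eta})$ on the sector, and likewise on the opposite one. This contradicts the definition of $b$, and $(2)$ is proved for $n\ge1$.

\subsection{The case of type zero}\label{ss:zero}

Assume $n=0$. We use \S\ref{ss:poisson} with $E$ trivial. The pull-back of $N$ to $\widetilde Z$ has a flat metric. Choose the $w_j$ so that the corresponding frames of $N$ have norm one, except that on the $y$-branch of $V_e$ the norm is only required to be constant.

Put $L_j:=-\log|w_j|$. The differences $L_j-L_k$ vanish on $Z$, except that $L_j-L_e=c_e\in\R$ on the $y$-branch at $e$. Rescaling the metric on the components of $\widetilde Z$, we may assume $c\in\mathsf H(E)$. Since $N$ is not unitary flat, $c\neq0$. Put $L:=\sum\chi_jL_j$ and $h:=h(c)$. On the thick part, $L+\beta_c\approx L_j$. For a vector $X$ we now use the components $\xi:=dz(X)$ and $v:=\partial L_j(X)$.

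The defect of $u^0:=L\beta_c+\frac12\beta_c^2+h$ does not depend on $L$. Put
\[
Q:=\tfrac12L^2+\widehat{(u^0)^*}.
\]
By (\ref{eq:star}), on each chart of the thick part and on each neck we have $Q\approx\frac12L_j^2+\phi$. Here $\phi$ is a combination of pluriharmonic functions with coefficients $O(1)$ in $\K$, and
\[
\phi=O(L),\qquad d\phi=O(1),\qquad\phi_z=h_z+O(L^{-1}),\qquad\cL\phi=O(L^{-2}).
\]
Moreover, $\phi_{z\bar z}=0$ on the necks.

Take a positive smooth function $\omega_0$ on $Z^\circ$ which equals $|x|^{1/2}$ and $|y|^{1/2}$ near the nodes, and put $\omega:=\omega_0+1/L$. Then $R:=\ms\omega/\ms{|h_z|^2}\asymp1/L$. By Lemma \ref{lem:poisson}, there is a real solution $u_1=Ls+O(1)$ of
\[
\Delta u_1=\omega-R|h_z|^2.
\]
Put $\psi:=\hat u_1+\widehat{(s\beta_c)^*}$. On the thick part, $\psi\approx sL_j+\psi_1$, where $\psi_1=O(1)$ has coefficients in $\K$ and $\Delta\psi_1=\Delta u_1$. On a neck, the coefficients of $1,a,a^2$ in $\psi$ are $O(L),O(1),O(1/L)$, and the tails are $O(1)$. Hence $\psi=O(L)$, its first and second derivatives are bounded, and
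\[
4\psi_{z\bar z}=\omega\,(1+O(L^{-1}))-R|\phi_z|^2.
\]

Now define
\[
\Phi_\pm:=Q\mp Q^{3/4}\pm4Q^{-7/8}\psi\asymp L^2.
\]
In $\cL\Phi_\pm$, the coefficient of $|v|^2$ is $1+o(1)$, and the mixed coefficient is $O(L^{-3/2}|\phi_z|+L^{-7/4})$. The coefficient of $|\xi|^2$ is
\[
\pm\tfrac3{16}Q^{-5/4}|\phi_z|^2\pm Q^{-7/8}\bigl(\omega-R|\phi_z|^2\bigr)+O(L^{-2}\omega).
\]
Since $\omega\ge1/L$, it has sign $\pm$ and absolute value at least $\ve(L^{-5/2}|\phi_z|^2+L^{-11/4})$. This dominates the square of the mixed coefficient. Thus $\Phi_+$ is strongly psh and $\cL\Phi_-$ has a negative direction. Lemma \ref{lem:max} completes the proof of Proposition \ref{prop:nodal}. \qed

\section{Proof of Theorems \ref{thm:main}, \ref{thm:reduced} and \ref{thm:cusp}}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:model}, $m\ell$ is an integer or $\infty$. Note that $|f|\circ p\asymp|w_j|^m$.

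Assume $\ell<\infty$. Sum the $\mathfrak G$-translates of the strongly psh function given by Proposition \ref{prop:nodal}. The sum descends to a function as in $(1)$. Assertions $(2)$ and $(3)$ follow by applying the proposition to $\Psi\circ p$.

Under the hypotheses of $(i)$, the curve $Z$ is of infinite type and has torsion normal bundle. By \cite[Theorem 1.1]{K26}, for any connected compact reduced curve with these properties, some multiple $kZ$ is the zero fiber of a proper holomorphic map from a neighborhood onto a disc. The product of the $\mathfrak G$-translates of this map descends, and extends across $|D|$ by Riemann's theorem. Its divisor is $(k|\mathfrak G|/m)D$. Since its zero set is compact, it is proper over a disc on a smaller neighborhood \cite[Lemma 2.2]{KU}. \qed

\subsection{Proof of Theorem \ref{thm:reduced}}

The inequality $\ell\ge n$ follows by pulling back flat structures. The finiteness of $\ell$ for finite $n$ will follow from $(i)$.

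$(i)$ We first show that $H^1(C,N^{-n})\to H^1(\cO_{(n+1)C})$ is injective. This is clear for $n=0$. For $n\ge1$, we must lift each section of $\cO_{nC}$ to $\cO_{(n+1)C}$. The leading coefficient of such a section is a holomorphic, hence flat, section $\{a_j\}$ of some $N^{-k}$ with $k<n$. The functions $a_jw_j^k$ glue to a section of $\cO_{(n+1)C}$. Subtract it and repeat.

Dually, the restriction
\[
H^0\bigl(K_S((n+1)C)/K_S\bigr)\to H^0(C,K_C\otimes N^n)
\]
is onto. Let $0\le\varrho<1$ and $c:=n+1-\varrho$. Since $\cJ(\varrho C)\supset\cO_S(-C)$, the subspace (\ref{eq:dual}) with $k=n+1$ is the full preimage of $H^0(C,\cJ(\varrho C)\cdot K_C\otimes N^n)$.

The normalized class $\gamma$ vanishes on $D'_{\rm red}$. By (\ref{eq:flat}) and the injectivity noted after it, $c\le\ell$ if and only if $\gamma=0$ in $H^1(\cO_{\lceil cD'\rceil})$. In $H^1(\cO_{(n+1)C})$, the class $\gamma$ is the image of a non-zero multiple of $u_n$. Therefore $n+1-\varrho\le\ell$ if and only if $u_n$ annihilates $H^0(C,\cJ(\varrho C)\cdot K_C\otimes N^n)$. Both conditions fail for $\varrho=0$ and hold for $\varrho=1$. This proves $(i)$.

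$(ii)$ We show that the dual graph of $Z$ is a tree. This is a form of L\^e's theorem on the monodromy of a branch \cite{Le}, and we give a direct proof. The dual graph of $D'$ is a tree, which we root at the strict transform of $C$. Over the root lies one component of $Z'$.

Let $F_i$ be an exceptional curve and $F_{i'}$ its neighbor towards the root. Over $F_i\cap F_{i'}$ lie $d_i:=\gcd(m_i,m_{i'})$ points. Let $B$ be the part of $D'$ supported on $F_i$ and its descendants. The intersection number of $B$ with any exceptional curve is $0$, $m_i$ or $-m_{i'}$. The intersection form on the exceptional curves is unimodular, so $d_i$ divides $B$. Thus $d_i$ divides $D'$ near $F_i$, and the canonical section has a $d_i$-th root on a simply connected neighborhood of $F_i$. Hence at least $d_i$ components lie over $F_i$. The connected dual graph of $Z'$ therefore has more vertices than edges, and is a tree. Passing to $Z$ only subdivides edges.

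The normal bundle of $Z$ is the pull-back of $\exp(\gamma/m)$, so it is trivial on all components other than the root. On a tree, flat metrics on the components can be matched at the nodes. Hence this bundle is unitary flat, and $\ell>0$. For any power $E$ of it, the map $\delta$ is onto: start with zero on the root and prescribe the jumps successively. So $\mathsf H(E)=0$, and we are in case (A). \qed

\subsection{Proof of Theorem \ref{thm:cusp}}

Assume $n<\infty$. The bundle $K_C\otimes N^n$ is trivial, because $K_C$ is trivial and $C$ is simply connected. The log canonical threshold of an ordinary cusp is $5/6$ \cite[\S9.2]{La}. Hence $H^0(C,\cJ(\varrho C)\cdot K_C\otimes N^n)$ is the whole one-dimensional space for $\varrho<5/6$, and zero for $\varrho\ge5/6$. Theorem \ref{thm:reduced} gives $\ell=n+1/6$. Examples for all $n$ are constructed in \S\ref{ss:cuspex}.

Let $S$ be compact K\"ahler and $n\ge1$, so that $N$ is trivial. If $H^1(S,\cO_S)=0$, a nowhere vanishing section of $N$ lifts to a section of $[C]$, as in \cite[Lemma 6.1]{KU}. Hence $n=\infty$.

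Otherwise the Albanese map is non-constant, and it contracts the rational curve $C$. If its image were a surface, the pull-back of a K\"ahler class would have positive square and be orthogonal to $C$. The Hodge index theorem would then give $(C^2)<0$. So the image is a curve, and $C$ lies in a fiber of the Stein factorization. By Zariski's lemma, this fiber is a multiple of $C$. Thus $[C]$ is torsion near $C$, and again $n=\infty$. \qed

\section{Examples and further discussions}

\subsection{Cuspidal rational curves of every type}\label{ss:cuspex}

Take a thin neighborhood of $\{(z^2,z^3)\mid|z|<2\}$ in $\mathbb{C}^2$, and put $w_0:=y^2-x^3$. Along the annulus $1<|z|<2$, the functions $z=y/x$ and $w_0$ are coordinates. Glue this neighborhood to a thin neighborhood of $\{1<|z|\le\infty\}\times\{0\}$ in $\mathbb{P}^1\times\mathbb{C}$ by
\[
(z,w_0)\mapsto\bigl(z,\ w_0\exp(zw_0^n)\bigr).
\]
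After shrinking, we obtain a surface containing a rational curve $C$ with an ordinary cusp and $(C^2)=0$.

The cocycle $z$ is non-zero in $H^1(C,\cO_C)$, since functions holomorphic at the cusp have no linear term in $z$. For $n=0$, this says that $N$ is non-trivial. For $n\ge1$, the class $u_n$ is a non-zero multiple of this cocycle. In both cases the type is $n$.

In \cite[\S5.1]{KU}, the exponent is $\overline n/6$, where $\overline n$ is the type of an auxiliary elliptic curve. Theorem \ref{thm:cusp} therefore gives $\overline n=6n+1$.

\subsection{The logarithmic exponent}\label{ss:nodalex}

The value $\nu=0$ occurs in \S\ref{ss:cuspex}, and $\nu=2$ occurs for the nodal curves of \cite{U91}. For the remaining values, let $Z$ consist of two copies of $\mathbb{P}^1$ meeting at three nodes, with all $x$-branches on the first copy. Fix $n\ge1$ and $s\in\R$, and put
\[
c:=(1+is,\ -1+is,\ -2is).
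\]
Remove small discs around the nodes from each copy, and take the product with a small disc with coordinate $w$. Glue these products to neighborhoods of the nodes $\{xy=0\}$. Use $(z,w)=(x,xy)$ along the $x$-branches, and $(z,w^{-n})=(y,(xy)^{-n}+c_e)$ along the $y$-branches. Here $z$ is a local coordinate on $\mathbb{P}^1$, and the root is chosen so that $w/(xy)\to1$ along $Z$.

The normal bundle is trivial, and $c\in\mathsf H(E)$ since $\sum c_e=0$. We are in case (B), with $\ell=n$ and
\[
\kappa=\frac{|1-3s^2|}{1+3s^2}.
\]
Thus $\nu$ takes every value in $[\frac12,1]$.

For $s=0$ we have $\nu=1$. The functions $\Im(w^{-n})$ and $\Im((xy)^{-n})$ then glue to a non-constant pluriharmonic function of order $O(|f|^{-\ell})=o(G)$. So assertion $(2)$ of Theorem \ref{thm:main} does not extend to $\nu=1$, and the bound in $(3)$ is sharp.

\subsection{Further discussions}

The last example suggests a finer description of the exceptional case.

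\begin{question}
Assume that $\nu=1$ and that some psh function $\Psi\le o(G)$ is non-constant on every punctured neighborhood of $|D|$. Does a punctured neighborhood then carry a non-constant pluriharmonic function of order $O(|f|^{-\ell})$, possibly after a finite covering?
\end{question}

Finally, we have not considered divisors of infinite type with non-torsion normal bundle. There the linearization problem involves small divisors; see \cite{U83, K26, KT}.

\end{document}
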